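# Saturated powers of ideals: the optimal error term and the second coefficient

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring, $I$ a proper ideal and $M$ a finitely generated module. Write $\lambda$ for length, $J^{\rm sat}=J:\mathfrak m^\infty$, and
$$f_M(n)=\lambda\big(H^0_{\mathfrak m}(M/I^nM)\big),\qquad\text{so that}\qquad f_R(n)=\lambda\big((I^n)^{\rm sat}/I^n\big).$$

### Known results

Let $d=\dim R$. Cutkosky, Herzog and Srinivasan [CHS, Theorem 1.7] proved that $\lim f_R(n)/n^d$ exists when $R$ is regular and essentially of finite type over a field of characteristic zero, and $R/I$ has an isolated singularity. The limit can be irrational [CHST]. Multiplied by $d!$, it is the epsilon multiplicity $\varepsilon(I)$ of Ulrich and Validashti [UV].

Existence of the limit was extended to analytically unramified rings by Cutkosky [C1], and further by Landsittel [La]. In August 2026, Cutkosky [C2] proved it for all Noetherian local rings. The best general result I know is therefore
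$$f_R(n)=\varepsilon(I)\,n^d/d!+o(n^d),$$
with no rate of convergence.

### New results

**Theorem A.** *Let $R$ be any Noetherian local ring, $I$ a proper ideal, and $M$ a finitely generated module of dimension $d\ge1$. There is a real number $\varepsilon(I,M)$ such that*
$$f_M(n)=\frac{\varepsilon(I,M)}{d!}\,n^d+O(n^{d-1}).$$

In a setting that includes that of [CHS], the next coefficient also exists.

**Theorem B.** *Let $R$ be a local domain of dimension $d\ge2$. Assume that $R$ is essentially of finite type over a field of characteristic zero, or is the local ring of a closed point of a variety over a perfect field. Let $I\neq0$ be a proper ideal such that $\operatorname{Proj}R[It]$ is regular at every codimension one point not lying over $\mathfrak m$. Then there is a real number $\beta(I)$ such that*
$$f_R(n)=\frac{\varepsilon(I)}{d!}\,n^d+\beta(I)\,n^{d-1}+o(n^{d-1}).$$

In [CHS, Theorem 1.7] the blowup is regular off the closed fibre, so the hypothesis holds. It cannot be dropped, even for homogeneous ideals in three variables.

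**Theorem C.** *Let $\operatorname{char}k=3$, $R=k[x,y,z]_{(x,y,z)}$ and $I=(x^3,\;x^2y-y^3)\cdot(y,z)^3$. If $q$ is a power of $3$ and $q\le n<2q$, then*
$$f_R(n)=9n^3+7n^2-2n+1+(n-q+1)(2q-n-1).$$
*In particular, $(f_R(n)-9n^3)/n^2$ has both $7$ and $7+\frac18$ as limit points.*

Thus Theorem A is optimal in its generality: the error term cannot be reduced, and it cannot be replaced by a second asymptotic term. I do not know whether Theorem B needs the hypothesis on the blowup in characteristic zero.

Theorem B follows from a two-term Riemann–Roch formula for big divisors.

**Theorem D.** *Let $X$ be a normal projective variety of dimension $d\ge2$ over a perfect field, and $L$ a big Cartier divisor. For every Weil divisor $G$ the limit*
$$\partial(G)=\lim_{n\to\infty}\frac{h^0(nL+G)-h^0(nL)}{n^{d-1}}$$
*exists and is additive in $G$. Moreover,*
$$h^0(nL)=\frac{\operatorname{vol}(L)}{d!}\,n^d-\frac{\partial(K_X)}2\,n^{d-1}+o(n^{d-1}).$$

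For smooth complex $X$, [BFJ, Theorem B] identifies $(d-1)!\,\partial(K_X)$ with the positive intersection number $\langle L^{d-1}\rangle\cdot K_X$. Li [Li, §4] calls this the first Riemann–Roch coefficient, and doubts that it governs the second term of $h^0(nL)$ in general. Theorem D shows that it does.

### Methods

Counting lengths by value semigroups comes from [LM], [KK] and [C1]. The new step in Theorem A is to show that, after one fixed shift, every point of the *saturated* semigroup is accounted for by an element of the ideal. We do this by extracting a root and applying a suitable splitting. The splitting is a variant of the strong direct summand property studied by Ranganathan and by Ma [Ma].

The proof of Theorem D adapts the Frobenius argument for the second Hilbert–Kunz coefficient [HMM], [Ku], and makes it uniform in the characteristic. Theorem C uses Mahler's series $\sum s^{p^i}$ [Mah].

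### Quoted results

**(T1)** (Swanson [Sw].) There is $b$ such that $(I^n)^{\rm sat}\cap\mathfrak m^{bn}\subset I^n$ for all $n$.

**(T2)** Let $C$ be a complete Noetherian local domain and $\mathfrak q$ a prime ideal. There are balanced big Cohen–Macaulay algebras $\mathfrak B$ over $C$ and $\mathfrak B'$ over $C/\mathfrak q$, and a $C$-algebra map $\mathfrak B\to\mathfrak B'$, such that
$$\overline{J^{n+h}}\,\mathfrak B\subset J^n\mathfrak B$$
for all $n$ and every ideal $J\subset C$ generated by $h$ elements.

Indeed, Rodríguez-Villalobos and Schwede [RS, Main Theorem] prove this inclusion for any weakly functorial assignment of big Cohen–Macaulay algebras to excellent local domains. Such an assignment is given by $C^+$ in characteristic $p$ [HH1], by its $p$-adic completion in mixed characteristic ([Bh], [BMP, Corollary 2.10]), and by [HH2, Theorem 3.9] in equal characteristic zero. If $p\in\mathfrak q$, the map $C^+\to(C/\mathfrak q)^+$ extends to the $p$-adic completion.

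**(T3)** ([LM, §2], [KK].) Let $W_\bullet$ be a graded linear series on a projective variety $Y$ over an uncountable algebraically closed field. If $W_n$ defines a map birational onto its image for all $n\gg0$, then $\dim W_n/n^{\dim Y}$ converges.

**(T4)** If $\bigoplus N_n$ is a finitely generated graded $R[It]$-module, then $\lambda(H^0_{\mathfrak m}(N_n))$ is eventually a polynomial of degree less than $\dim R$. This holds because $\bigoplus H^0_{\mathfrak m}(N_n)$ is finitely generated over some $R[It]/\mathfrak m^jR[It]$, whose dimension is the analytic spread of $I$.

## 2. A splitting adapted to a valuation

Let $(A,\mathfrak n,\kappa)$ be a complete regular local ring of dimension $d\ge2$, with regular parameters $x_1,\dots,x_d$ and fraction field $K_0$. Fix positive reals $w_1,\dots,w_d$ that are linearly independent over $\mathbb Q$. The group $\Lambda=\sum\mathbb Zw_i$ is dense in $\mathbb R$.

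Let $F_t$, respectively $F_{>t}$, be the ideal generated by the monomials $x^\beta$ with $w\cdot\beta\ge t$, respectively $w\cdot\beta>t$. This filtration defines the monomial valuation $\nu$. It has value group $\Lambda$ and residue field $\kappa$, and $\operatorname{gr}_\nu A$ is a polynomial ring over $\kappa$ in $d$ variables.

For $b$ in a finite extension of $K_0$, let $\mu(b)$ be the minimum of $v(b)$ over all extensions $v$ of $\nu$. If $T^m+a_1T^{m-1}+\dots+a_m$ is the minimal polynomial of $b$, the Newton polygon gives
$$\mu(b)=\min_i\nu(a_i)/i.\tag{1}$$
So $\mu(b)$ does not depend on the field containing $b$. If $b\ne0$ is integral over $A$, then $\mu(b)\in\sum\mathbb Q_{\ge0}w_i$.

**Lemma 1.** *Let $B\supset A$ be a module-finite domain and $v$ an extension of $\nu$ to its fraction field. Let $(b_l,t_l)\in B\times\mathbb R$ be finitely many pairs. Assume for each $l$ that $\mu(b_l)\ge t_l$, and that either $v(b_l)>t_l$ or $t_l\notin\Lambda$. Then there are a $B$-algebra $\mathfrak B$ and an $A$-linear map $\psi:\mathfrak B\to A$ such that:*

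1. *$\psi(1)=1$, and $\nu(\psi(b_l))>t_l$ for all $l$;*
2. *$\overline{J^{n+h}}\,\mathfrak B\subset J^n\mathfrak B$ for all $n$ and every ideal $J\subset B$ generated by $h$ elements.*

*Proof.* If $t_l\notin\Lambda$, replace it by a smaller $t_l'\in\Lambda$ such that $(t_l',t_l]$ contains no value of an element of $A$. Discard the pairs with $t_l<0$. We may thus assume that $0\le t_l\in\Lambda$ and $v(b_l)>t_l$ for all $l$.

*A regular deformation of $A$.* By (1), the $i$-th coefficient $a_{li}$ of the minimal polynomial of $b_l$ is an $A$-linear combination of finitely many monomials $x^\beta$ with $w\cdot\beta\ge it_l$. Choose a basis $\gamma_1,\dots,\gamma_d>0$ of $\Lambda$ such that the finitely many numbers $w_i$, $t_l$ and $w\cdot\beta-it_l$ all lie in $\sum\mathbb N\gamma_j$.

To find such a basis, consider the cone of functionals in $\operatorname{Hom}(\Lambda,\mathbb R)$ that are nonnegative on these numbers, and subdivide it into unimodular cones. The inclusion $\Lambda\to\mathbb R$ lies on no rational hyperplane, so it is interior to one of the maximal cones. Take the dual basis.

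In the group ring $A[\Lambda]=\bigoplus_{t\in\Lambda}As^t$, put
$$u_j=s^{-\gamma_j},\qquad X_i=x_is^{w_i},\qquad \mathcal A=A[u_1,\dots,u_d,X_1,\dots,X_d].$$
The degree $t$ part of $\mathcal A$ lies in $F_ts^t$. By the choice of basis, $\mathcal A$ contains $s^{-t_l}$ and $a_{li}s^{it_l}$, and the $x_i$ lie in $(u)=(u_1,\dots,u_d)$.

The homomorphism sending $as^t$ to the class of $a$ in $F_t/F_{>t}$ identifies $\mathcal A/(u)$ with the polynomial ring $\kappa[X]$. By the dimension formula, the maximal ideal $(u,X)$ has height $2d$. Hence the completion $\widehat{\mathcal A}$ at this ideal is regular, with regular parameters $u,X$.

A monomial $u^\alpha X^\beta$ of degree zero equals $x^\beta$, and $|\alpha|$ is at most a constant times $|\beta|$. So the projection to degree zero is continuous, and extends to an $A$-linear map $\rho:\widehat{\mathcal A}\to A$. We have
$$\rho\big(s^{-t_l}(u)\widehat{\mathcal A}\big)\subset F_{>t_l},\tag{2}$$
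because this holds before completion and ideals of $A$ are closed.

*Deforming $B$.* The domain $\mathcal B=\mathcal A[B,\ b_ls^{t_l}\text{ for all }l]\subset B[\Lambda]$ is finite over $\mathcal A$. Each homogeneous element $bs^t$ of $\mathcal B$ has $v(b)\ge t$. Those with $v(b)>t$ span a prime ideal $\mathfrak q$, the kernel of the natural map to the graded ring of $v$. This prime lies over $(u)$ and contains every $b_ls^{t_l}$.

The ring $\mathcal B\otimes_{\mathcal A}\widehat{\mathcal A}$ is finite and torsion-free over $\widehat{\mathcal A}$. By flatness and lying over, it has a prime that contains $\mathfrak q$ and lies over $(u)$. Divide by a minimal prime contained in that prime. We obtain a complete local domain $C$, finite over its subring $\widehat{\mathcal A}$, with a prime $\mathfrak q'\supset\mathfrak qC$ lying over $(u)$.

*The splitting.* Apply (T2) to $(C,\mathfrak q')$. This gives assertion 2. Also $\mathfrak B$ is flat over $\widehat{\mathcal A}$, and $\mathfrak B'$ is faithfully flat over $\widehat{\mathcal A}/(u)=\kappa[[X]]$, since both base rings are regular.

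Over a complete local ring, Matlis duality gives $\operatorname{Ext}^1(P,N)=0$ for $P$ flat and $N$ finitely generated. The inclusion $\kappa[[X]]\to\mathfrak B'$ has flat cokernel, so it has a retraction. By the same vanishing, the composite $\mathfrak B\to\mathfrak B'\to\widehat{\mathcal A}/(u)$ lifts to an $\widehat{\mathcal A}$-linear map $\Psi:\mathfrak B\to\widehat{\mathcal A}$.

We have $\Psi(\mathfrak q)\subset(u)$. After multiplying by a unit, we also have $\Psi(1)=1$. Put $\psi=\rho\Psi$. Since $\Psi(b_l)=s^{-t_l}\Psi(b_ls^{t_l})$, assertion 1 follows from (2). ∎

## 3. Theorem A for complete domains

In this section $M=R$ is a complete local domain of dimension $d$, with algebraically closed residue field $\kappa$ and fraction field $K$. If $d=1$, then $I$ is zero or $\mathfrak m$-primary and the theorem is classical. So assume that $d\ge2$ and that $I\ne0$ is generated by $h$ elements.

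Choose a complete regular subring $A\subset R$ with residue field $\kappa$ such that $R$ is finite over $A$ and $K/K_0$ is separable. In characteristic $p$, separability is provided by the Cohen–Gabber theorem. Lengths over $A$ and over $R$ agree. We use the notation of §2.

Let $\nu_1,\dots,\nu_r$ be the extensions of $\nu$ to $K$. Each $\nu_j$ has residue field $\kappa$, and its value group $\Lambda_j$ contains $\Lambda$ with finite index. The trace pairing identifies
$$\omega=\{g\in K:\operatorname{Tr}(gR)\subset A\}$$
with $\operatorname{Hom}_A(R,A)$. Fix $0\ne c\in A$ with $c\,\omega\subset R$.

Let $J_n$ denote either $I^n$ for all $n$, or $(I^n)^{\rm sat}$ for all $n$. Put
$$\mathfrak b_t=\{g\in R:\mu(g)\ge t\},\qquad G(n,t)=\lambda\big(J_n/(J_n\cap\mathfrak b_t)\big).$$
The sets
$$\Gamma_j=\{(n,\nu_j(g)):\ n\ge1,\ 0\ne g\in J_n,\ \nu_j(g)=\mu(g)\}$$
are semigroups. Let $\widetilde\Gamma_j$ consist of the elements of $\mathbb Z\times\Lambda_j$ that have a positive multiple in $\Gamma_j$. Let $N(n,t)$ be the number of pairs $(j,\alpha)$ with $(n,\alpha)\in\widetilde\Gamma_j$ and $\alpha<t$.

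**Proposition 2.** *For all $n\geq1$ and all $t$,*
$$N(n+h,\ t-\nu(c))\le G(n,t)\le N(n,t).$$

*Proof. Upper bound.* By (1), $\mu$ takes only finitely many values below $t$ on $R$. Filter $J_n$ by $\mu$. The quotient at level $\alpha$ embeds in $\bigoplus_j(\operatorname{gr}_{\nu_j}K)_\alpha$. Each summand has dimension at most one over $\kappa$, and the $j$-th projection is zero unless $(n,\alpha)\in\Gamma_j$. This gives the upper bound.

*Lower bound.* Let $i$ run over the pairs consisting of an index $j=j(i)$ and a coset of $\Lambda$ in $\Lambda_j$. By the approximation theorem, there is $e_i\in K$ such that $\delta_i:=\nu_j(e_i)$ lies in this coset and $\nu_{j'}(e_i)>\delta_i$ for $j'\ne j$. After multiplying by an element of $A$, we may assume $e_i\in R$. For $g\in R$ put
$$|g|=\min_i\big(\nu(\operatorname{Tr}(ge_i))-\delta_i\big).$$
By (1), $|g|\ge\mu(g)$.

Let $(n+h,\alpha)\in\widetilde\Gamma_j$. Let $i_0$ be the unique index with $j(i_0)=j$ and $\delta_{i_0}+\alpha\in\Lambda$.

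**Claim.** There is $g\in J_n$ with $|g|=\alpha+\nu(c)$, the minimum being attained only at $i_0$.

Choose $k\ge1$ and $y\in J_{k(n+h)}$ with $\nu_j(y)=\mu(y)=k\alpha$. Let $z$ be a $k$-th root of $y$ in an algebraic closure of $K$. Put $B=R[z]$, and let $v$ extend $\nu_j$ to $K(z)$. Then $v(z)=\mu(z)=\alpha$, and $\mu(e_iz)\ge\delta_i+\alpha$ for all $i$. There are three cases.

- If $j(i)\ne j$, then $v(e_iz)>\delta_i+\alpha$.
- If $j(i)=j$ and $i\ne i_0$, then $\delta_i+\alpha\notin\Lambda$.
- For $i=i_0$, we have $v(e_{i_0}z)=\mu(e_{i_0}z)=\delta_{i_0}+\alpha$. This number lies in $\Lambda\cap\sum\mathbb Q_{\ge0}w_l=\sum\mathbb Nw_l$. Since $v$ has residue field $\kappa$, there is $a\in A$ with $v(e_{i_0}z-a)>\nu(a)=\delta_{i_0}+\alpha$.

Apply Lemma 1 to the pair $(e_{i_0}z-a,\ \delta_{i_0}+\alpha)$ and the pairs $(e_iz,\ \delta_i+\alpha)$ for $i\ne i_0$. Since $\psi(a)=a$, we get
$$\nu(\psi(e_iz))\ge\delta_i+\alpha,\quad\text{with equality exactly when }i=i_0.$$
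Define an $R$-linear map $\varphi:\mathfrak B\to\omega$ by $\operatorname{Tr}(\varphi(b)e)=\psi(eb)$ for $e\in R$. Then $g=c\,\varphi(z)$ lies in $R$, and $|g|$ is as claimed.

It remains to see that $g\in J_n$. Suppose that $x\in R$ satisfies $xy\in I^{k(n+h)}$. Then $xz$ is integral over $I^{n+h}B$, so its image lies in $I^n\mathfrak B$. Hence $xg\in cI^n\omega\subset I^n$. For ordinary powers take $x=1$. For saturated powers let $x$ run through a high power of $\mathfrak m$. This proves the claim.

Now filter $J_n$ by the $A$-submodules $\{g:|g|\ge\tau\}$. Distinct pairs $(j,\alpha)$ give distinct pairs $(|g|,i_0)$. So the elements constructed with $|g|=\tau$ are linearly independent in the $\kappa$-vector space $\{|g|\ge\tau\}/\{|g|>\tau\}$. Therefore $J_n/\{|g|\ge t\}$ has length at least $N(n+h,t-\nu(c))$. It is a quotient of $J_n/(J_n\cap\mathfrak b_t)$, which proves the lower bound. ∎

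**Counting lattice points.** Identify $\Lambda\otimes\mathbb Q$ with $\mathbb Q^d$ through the basis $w_i$. Then each $\Lambda_j$ is a lattice in $\mathbb R^d$. Let $\Delta_j\subset\mathbb R^d_{\ge0}$ be the slice at height one of the convex cone generated by $\Gamma_j$; we do not take its closure.

A rational point of a cone generated by rational vectors is a nonnegative rational combination of them. Hence
$$N(n,t)=\sum_j\#\{\beta\in\Lambda_j\cap n\Delta_j:\ w\cdot\beta<t\}.$$
For a convex subset of a ball of radius $O(n)$, the number of points of a fixed lattice is the volume divided by the covolume, up to $O(n^{d-1})$.

So for fixed $a>0$ there is $V$ with $N(n,an)=Vn^d+O(n^{d-1})$. Changing $an$ by a bounded amount changes the count by $O(n^{d-1})$. Proposition 2 now gives
$$G(n,an)=Vn^d+O(n^{d-1}).\tag{3}$$

**Choosing $a$.** Let $y_l\in R$ form a $K_0$-basis of $K$, with trace-dual basis $y_l^*$. Choose $0\ne c'\in A$ with all $c'y_l^*\in R$. For $g\in\mathfrak b_t$,
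$$c'g=\sum_l\operatorname{Tr}(gy_l)\,c'y_l^*\in F_tR\subset\mathfrak m^{\lfloor t/\max w_i\rfloor}.$$
By Artin–Rees, $g\in\mathfrak m^{\lfloor t/\max w_i\rfloor-n_0}$ for a constant $n_0$. So by (T1), for large $a$ we have $(I^n)^{\rm sat}\cap\mathfrak b_{an}=I^n\cap\mathfrak b_{an}$ for all $n$.

Then $f_R(n)$ is the difference of the two functions $G(n,an)$ for saturated and for ordinary powers. Thus (3) proves Theorem A for $R$.

## 4. Theorem A in general

A flat local extension $R\to R'$ with $\mathfrak mR'$ maximal preserves $f_M$ and $\dim M$. So we assume that $R$ is complete with algebraically closed residue field. The next lemma handles nilpotents with only a bounded loss in the exponent.

**Lemma 3.** *Suppose $\operatorname{Ass}R=\{P\}$, and let $\bar R=R/P$. There are $0\ne c\in\bar R$ and $h\ge0$ such that, for all $n\geq 1$, every element of $c\,(I^{n+h}\bar R)^{\rm sat}$ lifts to $(I^n)^{\rm sat}$.*

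*Proof.* The ideal $P$ is nilpotent and $R\subset R_P$. Let $K$ be the fraction field of $\bar R$.

*Case 1: $\operatorname{char}K=0$.* By Cohen's theorem, $R$ is finite over a complete regular subring $A$ with $A\cap P=0$. Since $K$ is separable over $\operatorname{Frac}A$, Hensel's lemma gives an $A$-algebra section $\sigma:K\to R_P$.

Let $a_1,\dots,a_l$ generate $I$ as an $A$-module. Write $\sigma(\bar a_i)=a_i+\eta_i$ with $\eta_i\in PR_P$. Choose $h\ge1$ with $P^h=0$, and $c_0\in R\setminus P$ with $c_0\sigma(\bar R)\subset R$. Then $c_0\eta_i\in R$.

The ideal $I^{n+h}\bar R$ is spanned over $A$ by the monomials of degree $n+h$ in the $\bar a_i$. Expand their images under $\sigma$. Terms with at least $h$ factors $\eta_i$ vanish, so $c_0^h\sigma(I^{n+h}\bar R)\subset I^n$.

Saturations can be computed with the maximal ideal of $A$. Hence the $A$-linear map $c_0^h\sigma:\bar R\to R$ sends $(I^{n+h}\bar R)^{\rm sat}$ into $(I^n)^{\rm sat}$. Take $c=\bar c_0^{\,h}$.

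*Case 2: $\operatorname{char}K=p$.* Since $p\in P$, there is a power $q$ of $p$ such that $a\equiv b\bmod P$ implies $a^q=b^q$. Consequently, if $\bar a\in(I^m\bar R)^{\rm sat}$, then $a^q\in(I^{qm})^{\rm sat}$.

The ring $\bar R$ is $F$-finite. Choose a basis $e_i\in\bar R$ of $K$ over $K^q$, and $c\ne0$ with $c\bar R\subset\sum e_i\bar R^q$. Write $cg=\sum e_i\varphi_i(g)^q$. The maps $\varphi_i:\bar R\to\bar R$ are additive and satisfy $\varphi_i(a^qg)=a\varphi_i(g)$.

If $I$ has $l$ generators, then $I^{q(m+l)}\bar R\subset(I^m\bar R)^{[q]}$. So $\varphi_i$ maps $(I^{q(m+l)}\bar R)^{\rm sat}$ into $(I^m\bar R)^{\rm sat}$. For $g$ in the former ideal, $cg$ therefore lifts to $(I^{qm})^{\rm sat}$. Take $m=\lceil n/q\rceil$ and $h=q(l+1)$. ∎

*Proof of Theorem A.* Replacing $R$ by $R/\operatorname{Ann}M$, we may assume $\dim R=d$. By §3, for every prime $P$,
$$f_{R/P}(n)=V_Pn^d+O(n^{d-1}),$$
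where $V_P=0$ if $\dim R/P<d$. The quantity
$$V(M)=\sum_{\dim R/P=d}\lambda(M_P)V_P$$
is additive on short exact sequences. We show that $f_M(n)=V(M)n^d+O(n^{d-1})$ for all finitely generated $M$.

Let $0\to M'\to M\to M''\to0$ be exact, and put $M_n'=M'\cap I^nM$. Let $i(n)$ be the length of the image of $H^0_{\mathfrak m}(M/I^nM)$ in $H^0_{\mathfrak m}(M''/I^nM'')$. Then
$$f_M(n)=\lambda\big(H^0_{\mathfrak m}(M'/M_n')\big)+i(n).$$
By Artin–Rees, $I^nM'\subset M_n'\subset I^{n-n_0}M'$ for some $n_0$, and both families of quotients form finitely generated $R[It]$-modules. Left exactness of $H^0_{\mathfrak m}$ and (T4) give
$$f_{M'}(n)+i(n)-O(n^{d-1})\ \le\ f_M(n)\ \le\ f_{M'}(n-n_0)+i(n)+O(n^{d-1}).\tag{4}$$
Since $i(n)\le f_{M''}(n)$, induction along a prime filtration gives the required upper bound, as in [C2].

For the lower bound, (4) allows us to replace $M$ by any submodule with the same value of $V$. For each $P\in\operatorname{Ass}M$ with $\dim R/P=d$, choose a submodule whose only associated prime is $P$ and whose localization at $P$ is $M_P$. The sum of these submodules is direct. So we may assume $\operatorname{Ass}M=\{P\}$, and we induct on $\lambda(M_P)$.

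Let $M'$ be the preimage in $M$ of a maximal proper submodule of $M_P$, and choose $m_0\in M\setminus M'$. Replacing $M$ by $M'+Rm_0$, we get $M/M'\cong\bar R=R/P$.

The ring $R/\operatorname{Ann}M$ has only one associated prime. Apply Lemma 3 to it and multiply the lifts by $m_0$. This shows that $i(n)$ is at least the length of the image of
$$H^0_{\mathfrak m}(\bar R/I^{n+h}\bar R)\xrightarrow{\ c\ }H^0_{\mathfrak m}(\bar R/I^n\bar R).$$
By Artin–Rees, the kernel lies in $H^0_{\mathfrak m}(I^{n-n_1}\bar R/I^{n+h}\bar R)$ for a constant $n_1$. By (T4), it has length $O(n^{d-1})$. So $i(n)\ge V_Pn^d-O(n^{d-1})$. Now (4) and the induction hypothesis for $M'$ finish the proof. ∎

## 5. Proof of Theorem D

After extending the field and treating the components separately, we may assume that the ground field $k$ is uncountable and algebraically closed. Fix a very ample divisor $H$. For a prime divisor $Y$ and a Weil divisor $G$, put
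$$\delta_Y(G)=h^0(G)-h^0(G-Y).$$
If $G'-G$ is linearly equivalent to an effective divisor not containing $Y$, then multiplication by the corresponding section gives
$$\delta_Y(G)\le\delta_Y(G').\tag{5}$$

### Step 1: existence of $\partial$

Since $L$ is big, there is a proper closed subset $Z$ containing the base locus of $|nL-H|$ for all $n\gg0$. Let $Y\not\subset Z$ be a prime divisor. The restrictions of $H^0(nL)$ to $Y$ satisfy the hypothesis of (T3), so $\delta_Y(nL)/n^{d-1}$ converges.

Given $G$, the sheaves $\mathcal O(aH\pm G)$ are globally generated for large $a$. So for some $m$, both $mL+G$ and $mL-G$ are equivalent to effective divisors not containing $Y$. By (5),
$$\delta_Y((n-m)L)\le\delta_Y(nL+G)\le\delta_Y((n+m)L).$$
Thus $\delta_Y(nL+G)/n^{d-1}$ converges to a limit independent of $G$.

Every Weil divisor is linearly equivalent to one with no component in $Z$. Adding or removing one prime divisor at a time, we see that $\partial$ exists and is additive. It depends only on linear equivalence classes and is nonnegative on effective divisors.

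### Step 2: a Frobenius estimate

Choose a finite separable linear projection $\pi:X\to\mathbb P^d$ with $\pi^*\mathcal O(1)=\mathcal O(H)$. Let $D=\sum m_iD_i$ be the pullback of its discriminant divisor, where the $D_i$ are distinct prime divisors. Choose $b>d$ such that $H^i(X,jH)=0$ for $i>0$ and $j\ge b-d$.

Let $\mathcal G$ be the finite set of Weil divisors $D'-jH$ with $-D\le D'\le D$ and $0\le j\le b$. Put $\mathcal G'=\mathcal G\cup\bigcup_i(\mathcal G-D_i)$ and
$$\eta(n)=\max_{G\in\mathcal G'}\big|h^0(nL+G)-h^0(nL)-\partial(G)n^{d-1}\big|.$$
By Step 1, $\eta(n)=o(n^{d-1})$.

Now suppose $\operatorname{char}k=p>0$, and let $F$ be the Frobenius morphism. Put
$$\mathcal E=F_*\mathcal O_X,\qquad \mathcal E_0=\pi^*F_*\mathcal O_{\mathbb P^d}=\bigoplus_{a=1}^{p^d}\mathcal O(-j_aH),\qquad 0\le j_a\le d.$$
By separability, $\mathcal E_0$ is a subsheaf of $\mathcal E$ of full rank.

We also have $\mathcal E\subset\mathcal E_0(D)$. It suffices to check this over each codimension one local ring $V$ of $\mathbb P^d$. Let $W$ be the normalization of $V$ in $k(X)$, with $V$-basis $y_l$. For $\xi\in W^{1/p}$, the traces of the elements $\xi y_l$ lie in $V^{1/p}$. By Cramer's rule, the discriminant multiplies $\xi$ into $\sum V^{1/p}y_l$, as required.

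Let $\ell_i$ be the length of $\mathcal E/\mathcal E_0$ at the generic point of $D_i$. Then $\ell_i\le m_ip^d$. We claim that for every Cartier divisor $N$,
$$\sum_i\ell_i\min_{G\in\mathcal G}\delta_{D_i}(N+G)\ \le\ h^0(pN)-\sum_ah^0(N-j_aH)\ \le\ \sum_i\ell_i\max_{G\in\mathcal G}\delta_{D_i}(N+G).\tag{6}$$
The middle term is $h^0(\mathcal E(N))-h^0(\mathcal E_0(N))$. Choose a chain $0=D^0<D^1<\dots<D^m=D$ whose successive differences are prime divisors.

*Upper bound.* Use the filtration $\mathcal E\cap\mathcal E_0(D^u)$, and let $Y=D^u-D^{u-1}$. At the generic point of $Y$, the $u$-th quotient is a $k(Y)$-subspace of the fibre of $\mathcal E_0(D^u)$, say of dimension $r$. Projection to some $r$ of the $p^d$ coordinates is injective on this subspace. A section with zero image in the fibre belongs to the previous term. So, after twisting by $N$, this step increases $h^0$ by at most $r\max_a\delta_Y(N-j_aH+D^u)$.

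*Lower bound.* Use the filtration $\mathcal E^u=\mathcal E_0+\mathcal O(-D^u)\mathcal E$, which decreases from $\mathcal E$ to $\mathcal E_0$, and let $Y=D^{u+1}-D^u$. At the generic point of $Y$, the quotient $\mathcal E^u/\mathcal E^{u+1}$ is a $k(Y)$-vector space, say of dimension $r$.

The sheaf $\mathcal E(bH)$ is globally generated by Castelnuovo–Mumford regularity, since $H^i(X,p(b-i)H)=0$ for $i>0$. So there are $r$ maps $\mathcal O(-bH-D^u)\to\mathcal E^u$ that give a basis of this vector space. After twisting by $N$, their global sections have an image of dimension $r\,\delta_Y(N-bH-D^u)$ in it. This step therefore changes $h^0$ by at least that amount.

In each filtration, the numbers $r$ for the steps with $Y=D_i$ add up to $\ell_i$. This proves (6).

*The first Chern class.* On the smooth locus, duality gives $\mathcal E^\vee\cong F_*\mathcal O((1-p)K_X)$. Also $c_1(F_*\mathcal O(G))=c_1(\mathcal E)+p^{d-1}G$, because Frobenius has degree $p^{d-1}$ on each prime divisor. Hence $2c_1(\mathcal E)=p^{d-1}(p-1)K_X$ in the class group. That is,
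$$T:=2\sum_i\ell_iD_i-2\sum_aj_aH-p^{d-1}(p-1)K_X\ \sim\ 0.\tag{7}$$
Take $N=nL$ in (6) and use $\partial(T)=0$. With $C=1+2\sum m_i$, we obtain
$$\Big|\,p^{-d}h^0(pnL)-h^0(nL)-\tfrac12\big(1-\tfrac1p\big)\partial(K_X)\,n^{d-1}\Big|\le C\eta(n).\tag{8}$$

### Step 3: positive characteristic

Put $g(n)=h^0(nL)+\frac12\partial(K_X)n^{d-1}$. Then (8) says that $|p^{-d}g(pn)-g(n)|\le C\eta(n)$. Telescoping gives
$$\big|\operatorname{vol}(L)\,n^d/d!-g(n)\big|\le C\sum_{e\ge0}p^{-ed}\eta(p^en)\le 2C\,n^{d-1}\sup_{m\ge n}\frac{\eta(m)}{m^{d-1}}.$$
The right side is $o(n^{d-1})$, as required.

### Step 4: characteristic zero

Passing to a resolution $X'\to X$ does not change $h^0(nL)$. On $X'$, the function $\partial$ vanishes on exceptional prime divisors, since adding them creates no new sections. It takes the same value on a prime divisor $Y$ and on its strict transform $Y'$, since $h^0(nL-Y)=h^0(nL-Y')$. So $\partial(K_{X'})=\partial(K_X)$, and we may assume that $X$ is smooth.

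Choose $\pi,D,b$ as in Step 2, and spread out all the data over a finitely generated $\mathbb Z$-subalgebra of $k$. After shrinking the base, the following hold on every geometric closed fibre $X_s$:

- $X_s$ is a smooth variety, and $\pi_s$ is finite and separable;
- the pulled-back discriminant is $\sum m_iD_{i,s}$, with the $D_{i,s}$ distinct and prime;
- the same $b$ works.

So (6) and (7) hold on $X_s$.

The base has countably many open subsets. Choose a sequence of closed points $s$ that eventually lies in each nonempty one. Along this sequence the residue characteristic $p$ tends to infinity. For fixed $n$ and $G\in\mathcal G'$, eventually $h^0(X_s,nL+G)=h^0(X,nL+G)$.

Write $h_s(n)=h^0(X_s,nL)$ and $v_s=\operatorname{vol}(L_s)/d!$. We first prove that
$$|h_s(n)-v_sn^d|\le C_1n^{d-1},\tag{9}$$
with $C_1$ independent of $s$ and $n$.

Choose $a$ such that $aH-L$ and all $aH\pm G$, for $G\in\mathcal G'$, are very ample on every fibre. On $X_s$, both $h^0(nL+G)$ and $h^0(nL)$ lie between $h^0(nL-aH)$ and $h^0(nL+aH)$. Take a prime divisor $Y\in|H|$ on $X_s$. By (5),
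$$|h^0(X_s,nL+G)-h_s(n)|\le 2a\,\delta_Y\big((an+a+b)H\big).$$
The right side is computed by the Hilbert polynomial of $H$, so it is $O(n^{d-1})$ uniformly in $s$. By (6), the same holds for $|p^{-d}h_s(pn)-h_s(n)|$. Telescoping as in Step 3 gives (9).

In (9), first let $s$ run through the sequence, and then let $n\to\infty$. This shows that $v_s\to\operatorname{vol}(L)/d!$. Applying (9) to $pn$, we get, for each fixed $n$,
$$p^{-d}h_s(pn)\longrightarrow\operatorname{vol}(L)\,n^d/d!.$$

Now form the divisor $T$ of (7) on the whole family, using the integers $p,\ell_i,j_a$ belonging to $X_s$. Its class is trivial on $X_s$. By openness of ampleness, $H+mT$ is ample on $X$ for every $m\in\mathbb Z$. So $\partial(H+mT)\ge0$ for all $m$, which forces $\partial(T)=0$ on $X$.

Fix $n$. For $s$ far enough along the sequence, (6) on $X_s$ therefore gives (8), with $h_s(pn)$ in place of $h^0(pnL)$ and all other terms computed on $X$. Passing to the limit in $s$ gives
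$$\big|\operatorname{vol}(L)\,n^d/d!-h^0(nL)-\tfrac12\partial(K_X)\,n^{d-1}\big|\le C\eta(n)=o(n^{d-1}).\qquad∎$$

## 6. Proof of Theorem B

In characteristic zero, enlarge the ground field inside $R$ by lifting a transcendence basis of the residue field. In both cases we then have $R=\mathcal O_{Y,y}$, where $y$ is a closed point of a projective variety $Y$ over a perfect field $k$.

Let $K$ be the fraction field of $R$, let $R'$ be its normalization, and put $J_n=\overline{I^nR'}$. For a nonzero submodule $N\subset K$ we have $H^1_{\mathfrak m}(N)=(N:_K\mathfrak m^\infty)/N$.

Since $d\ge2$, we have $R':_K\mathfrak m^\infty=R'$. So $H^1_{\mathfrak m}(R)\subset R'/R$ has finite length, and
$$f_R(n)=\lambda\big(H^1_{\mathfrak m}(I^n)\big)+O(1).\tag{10}$$

**The normalized powers.** We globalize as in [CHS]. Extend $I$ to an ideal sheaf $\mathcal I$ on $Y$. Let $g:X\to Y$ be the normalized blowup of $\mathcal I\mathfrak m_y$. Write $\mathcal I\mathcal O_X=\mathcal O(-F)$ and $\mathfrak m_y\mathcal O_X=\mathcal O(-E)$.

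For a sufficiently ample $H$ on $Y$, the divisor $L_0=g^*H-F$ is the pullback of an ample divisor on the normalized blowup of $\mathcal I$. So for large $n$, the function $h^0(nL_0)$ is a polynomial and $H^1(Y,g_*\mathcal O(nL_0))=0$.

Choose $b\geq1$ such that $bE-F$ has nonnegative coefficients along the components of $E$. The divisor $L=L_0+bE$ is big. We have
$$g_*\mathcal O(-nF)_y=J_n,\qquad g_*\mathcal O(-nF+bnE)_y=J_n:_K\mathfrak m^\infty.$$
To see the second equality, note that $\mathfrak m^{bn}$ multiplies its left side into $J_n$. Conversely, an element of the right side lies in $R'$, so it has nonnegative order along the components of $E$. Along the other prime divisors of $X\times_Y\operatorname{Spec}R$, its order is at least that of $nF$.

It follows that $H^1_{\mathfrak m}(J_n)$ is killed by $\mathfrak m^{bn}$, and that for large $n$
$$[R/\mathfrak m:k]\ \lambda\big(H^1_{\mathfrak m}(J_n)\big)=h^0(nL)-h^0(nL_0).$$
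By Theorem D, this function has a two-term expansion.

**Comparison with $I^n$.** The module $Q=\bigoplus J_n/I^n$ is finitely generated over $R[It]$, and there is an exact sequence
$$0\to H^0_{\mathfrak m}(Q_n)\to H^1_{\mathfrak m}(I^n)\to H^1_{\mathfrak m}(J_n)\to H^1_{\mathfrak m}(Q_n).$$
By (T4), the first term eventually has polynomial length. In view of (10), it suffices to show that the image of the last map has length $O(n^{d-2})$.

Put $Q'=Q/H^0_{\mathfrak m}(Q)$. Its support in $\operatorname{Proj}R[It]$ is the closure of the non-normal locus off the closed fibre. By hypothesis, this has codimension at least two.

Choose $x\in\mathfrak m$ that is a nonzerodivisor on $Q'$. The support of $Q'/xQ'$ in $\operatorname{Proj}R[It]$ has dimension at most $d-3$. Hence $\lambda(H^0_{\mathfrak m}(Q_n'/xQ_n'))=O(n^{d-3})$; for $d=2$ it is eventually zero.

The image in question lies in the kernel of $x^{bn}$ on $H^1_{\mathfrak m}(Q_n)=H^1_{\mathfrak m}(Q_n')$. This kernel is $H^0_{\mathfrak m}(Q_n'/x^{bn}Q_n')$. Filtering by powers of $x$ bounds its length by
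$$bn\cdot\lambda\big(H^0_{\mathfrak m}(Q_n'/xQ_n')\big)=O(n^{d-2}).\qquad∎$$

## 7. Proof of Theorem C

Let $S=k[x,y]$ and $J=(x^3,\,x^2y-y^3)\subset S$. The ideals $J^nR$ and $(y,z)^{3n}$ are saturated, and their sum is $\mathfrak m$-primary. So $(I^n)^{\rm sat}=J^nR\cap(y,z)^{3n}$. Decomposing by degree in $z$ gives
$$f_R(n)=\sum_{a=1}^{3n}\lambda\Big(\frac{J^n\cap y^aS}{y^aJ^n}\Big)=\sum_{a=1}^{3n}\lambda\Big(\frac{J^n:y^a}{J^n}\Big)=\sum_{a=1}^{3n}\lambda\big(S/(J^n,y^a)\big).$$
The last equality holds because multiplication by $y^a$ on $S/J^n$ has kernel and cokernel of equal length.

Call a pair $(m,e)$ with $0\le e\le m$ a *gap* if no form of degree $m$ in $J^n$ has $y$-adic order exactly $e$. Then $\lambda(S/(J^n,y^a))$ is the number of gaps with $e<a$. Hence
$$f_R(n)=\sum_{\text{gaps }(m,e)}\max(3n-e,0).$$
To describe forms of a given degree, set $x=1$ and put $s=y-y^3$, which has order one.

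**Degrees $m<3n$.** Every pair is a gap. The contribution is $\sum_{i=1}^{3n}i^2$.

**Degree $3n$.** The forms in $J^n$ are the polynomials in $s$ of degree at most $n$. Their orders are $0,\dots,n$. The contribution is $n(2n-1)$.

**Degrees $m\ge3n+2$.** Since $J$ is a complete intersection of two cubics, $(x,y)^5=J(x,y)^2$. So $(x,y)^{3n+2}\subset J^n$, and there are no gaps.

**Degree $3n+1$.** The forms in $J^n$ are $U(s)+yV(s)$ with $\deg U,\deg V\le n$. They form a space of dimension $2n+2$, because $y\notin k(s)$. In characteristic $3$,
$$y=\sigma+y^{3q},\qquad\text{where }\ \sigma=s+s^3+s^9+\dots+s^q.$$
Therefore $U+yV=(U+\sigma V)+y^{3q}V$.

If $U+\sigma V\ne0$, the order is at most $n+q$, since $n+q<3q$. If $U+\sigma V=0$ and $V\neq0$, then $\deg V\le n-q$, and the order lies in $[3q,\,2q+n]$. The intervals $[0,n+q]$ and $[3q,2q+n]$ together contain exactly $2n+2$ integers, so all of these occur as orders.

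These orders are at most $3n$. They arise from $0,\dots,2n+1$ by raising each of the top $n-q+1$ numbers by $2q-n-1$. So the contribution is
$$\tfrac12(n-1)(n-2)+(n-q+1)(2q-n-1).$$

Adding the contributions gives the stated formula. The sequences $n=q$ and $n=4q/3$ give the limit points $7$ and $7+\frac18$. ∎
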